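\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Lz}{\mathcal{L}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[An exact lattice Universe]{An exact lattice Universe.\\
{\it Summing the corrections to the dust approximation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact solutions of Einstein's equations, without cosmological constant, for a lattice of size $L$ made of bodies of mass $M$ separated by empty space. Once $M/L$ is small enough they exist for all future times, and they are the Borel sums of their expansions in $\sqrt{M/L}$. The bodies have a fixed, arbitrarily small comoving size, and are held up by weak stresses that satisfy the dominant energy condition. The volume of a cell obeys $H^2=(8\pi M/3L^3)[1+\kappa M/L+\Or(M^2/L^2)]$. We obtain $\kappa$ in closed form; for small bodies it tends to the Madelung constant of the lattice, $1.4186$ in the simple cubic case. The mean shear of a non-cubic lattice is fixed by the derivative of the same constant under strain.
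\end{abstract}

\section{Introduction}
Much of the matter in the late Universe sits in compact objects, with nearly empty space between them. Cosmology nevertheless treats this matter as a homogeneous dust, and describes its geometry by a Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric. Because Einstein's equations are non-linear, the replacement may alter the law of expansion, an effect known as backreaction \cite{Buchert}. A regular lattice of equal masses is the simplest system in which to test this, since it is uniform on large scales and very far from uniform within a cell.\\
\\
Such models go back to the approximate matching of Schwarzschild cells by Lindquist and Wheeler \cite{LW}. Exact initial data are known on the 3-sphere \cite{CRT,Korzynski}, and toroidal lattices of black holes have been evolved numerically \cite{Yoo,BK}; see \cite{Review} for a review. Bruneton and Larena \cite{BL} solved the field equations for a cubic lattice as a series in $\sqrt{M/L}$. Their metric extends to order $(M/L)^{3/2}$, holds for a small fraction of a Hubble time, and expands exactly like dust. They left open the order $(M/L)^2$, where Fourier modes begin to couple. Sanghai and Clifton \cite{SC1,SC2} reached that order by matching post-Newtonian cells, and found a correction that scales like radiation, with a numerically evaluated coefficient. More generally, Newtonian binding energies are known to correct the Friedmann equation, and anisotropic Newtonian stresses to source a mean shear \cite{Baumann,GW}. These perturbative calculations stop at a finite order, and do not show that an exact solution lies nearby.\\
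\\
The available existence theorems concern other situations. Oliynyk \cite{Oliynyk} obtained fluid solutions on the torus with post-Newtonian expansions of any order, on a finite time interval. Liu and Oliynyk \cite{LO} reached infinite times with a positive cosmological constant. Without one, Bernhardt, Fajman and Wyatt \cite{BFW} recently proved the stability of the Einstein-de Sitter model for polytropes of index larger than $3$; their fluid fills space and becomes homogeneous. The Einstein-Straus solution \cite{ES} is exact, but needs homogeneous dust between its holes. We know of no exact solution, without cosmological constant, in which a triply periodic array of separate bodies expands forever in otherwise empty space.\\
\\
Here we construct such solutions. Take a lattice with three orthogonal mirror planes, a smooth, spherical, radially non-increasing comoving mass profile whose copies do not touch, and an integer $m\geq4$. Our main result is that there is $\eps_*>0$, depending only on these data, such that for every $M>0$ Einstein's equations have a solution of class $C^m$ covering the whole range $0<M/L<\eps_*$, with the following properties.
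\begin{enumerate}
\item It is Ricci-flat outside the bodies. Inside, the stresses are $\Or(M/L)$ times the density, and the dominant and strong energy conditions hold.
\item All its causal geodesics are complete to the future.
\item It has an asymptotic expansion to all orders in a parameter equivalent to $\sqrt{M/L}$, and it equals the Borel sum of that expansion.
\item Its expansion rate, mean shear and leading terms are given in closed form by Eqs.~(\ref{Friedmann}), (\ref{Shear}) and (\ref{Metric}).
\end{enumerate}
As in the regularized model of \cite{BL}, the bodies keep a fixed comoving size. The stresses that prevent their collapse are solved for together with the metric, and do not come from a prescribed equation of state.\\
\\
In Sect.~\ref{sec2} we set up the equations and solve the first orders. In Sect.~\ref{sec3} we sum all the others. The reason this is possible is that on functions $e^{-s\eta}$ of conformal time, with $s>0$, the wave operator becomes the elliptic operator $s^2-\Delta$. A Laplace transform therefore turns the evolution over an infinite time into a fixed point problem. The convolution algebra that we use for this is borrowed from the theory of Borel summation \cite{Costin,CT}, and the harmonic reduction from Choquet-Bruhat \cite{CB}. In Sect.~\ref{sec4} we compute the backreaction, and Sect.~\ref{sec5} concludes.\\
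\\
The signature is $(-,+,+,+)$ and $G=c=1$. Repeated Greek indices are summed unless stated otherwise, while sums over Latin (spatial) indices are written out. A prime denotes $\partial_\eta$, and $\nabla$, $\Delta$ are the flat spatial gradient and Laplacian.

\section{A lattice Universe made of compact bodies}
\label{sec2}
\subsection{Framework}
Let $\Lambda\subset\R^3$ be a lattice with cells of unit volume, invariant under the three reflections $x^j\to-x^j$. This allows all cubic, tetragonal, orthorhombic and hexagonal lattices. We work on $\T^3=\R^3/\Lambda$, and write $\av{F}=\int_{\T^3}F\,d^3x$ for the zero mode of a function. The mass profile $\chi\geq0$ is a smooth non-increasing function of $|\x|$, with $\av{\chi}=1$. It is supported in a ball $B$ of radius $r_0$, where $2r_0$ is less than the length $d$ of the shortest lattice vector. We set $\bar r^2=\int_B\chi|\x|^2d^3x$.\\
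\\
Let $\mathcal{G}$ be the periodic Green function, with $\Delta\mathcal{G}=-4\pi(\delta^{(3)}-1)$ and $\av{\mathcal{G}}=0$. For $|\x|<d$ we can write
\beq
\label{Green}
\mathcal{G}(\x)=\frac{1}{|\x|}-2E+\frac{2\pi}{3}|\x|^2+\mathcal{G}_0(\x),
\eeq
where $\mathcal{G}_0$ is harmonic and vanishes at the origin. This defines the Madelung constant $E$ of the lattice: $EM^2/L$ is the Newtonian interaction energy per body. The potential of our profile is the smooth function
\beq
\label{fdef}
f=\mathcal{G}*\chi,\qquad \Delta f=-4\pi(\chi-1),\qquad\av{f}=0 ,
\eeq
which is the analogue of the function $f$ of \cite{BL}.

\subsection{Definition of the expansion}
We factor out the scale factor of the flat dust model with mass $M$ per cell:
\beq
\label{ansatz}
\fl g_{\mu\nu}=a^2\gamma_{\mu\nu},\quad \gamma=\mathrm{diag}(-1,1,1,1)+h,\quad a=\frac{2\pi}{3}M\eta^2,\quad \eps\equiv\frac{M}{a}=\frac{3}{2\pi\eta^2}.
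\eeq
Since $a$ is the lattice size at leading order, a series in $\sqrt{M/L}$ is a series in $1/\eta$. In contrast with \cite{BL}, the expansion parameter is evaluated at the current time, so that the series improves as the lattice expands.\\
\\
We call a tensor field \emph{symmetric} if it is invariant under the three reflections, and if its series in $1/\eta$ is invariant under $\eta\to-\eta$. For a symmetric $h$, the zero mode $\av{h}$ is diagonal, $h_{00}$ and $h_{ij}$ contain only even powers of $1/\eta$, and $h_{0j}$ only odd powers. All the equations below respect these symmetries, and all our fields will be symmetric.

\subsection{Matter source}
Following an old device \cite{Synge}, we prescribe the motion of the matter and solve for its stress. We take
\beq
\label{Tdef}
\sqrt{-g}\,T^{\mu\nu}=\eps\,\tau^{\mu\nu},\qquad \tau^{\mu\nu}=\mathrm{diag}(e,p_1,p_2,p_3),\qquad e=\frac{\varrho}{\sqrt{-\gamma_{00}}},
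\eeq
with $\varrho$ and $p_j$ supported in $B$. The indices of $\tau$ are lowered with $\gamma$, and $\Gamma$ denotes the Christoffel symbols of $\gamma$. The conservation of $T^{\mu\nu}$ reads
$$
\partial_\mu\tau^{\mu\nu}+\Gamma^\nu_{\alpha\beta}\tau^{\alpha\beta}+\frac{2}{\eta}\left(\tau^{0\nu}-\gamma^{0\nu}\tau^\alpha{}_\alpha\right)=0 .
$$
Using $\gamma^{0\alpha}\gamma_{\alpha0}=1$ in the time component, we get
\begin{eqnarray}
\label{Energy}
\varrho'+A\varrho+\sum_jA_jp_j=0,\\
\label{Momentum}
\partial_ip_i+C^i_0e+\sum_jC^i_jp_j=0,
\end{eqnarray}
where, with no sum over $\alpha$,
\begin{eqnarray*}
A=\sum_k\gamma^{0k}\left[\gamma_{0k}'-\frac12\partial_k\gamma_{00}+\left(\frac2\eta-\frac{\gamma_{00}'}{2\gamma_{00}}\right)\gamma_{0k}\right],\\
A_j=\sqrt{-\gamma_{00}}\left(\Gamma^0_{jj}-\frac2\eta\gamma^{00}\gamma_{jj}\right),\qquad
C^i_\alpha=\Gamma^i_{\alpha\alpha}-\frac2\eta\gamma^{0i}\gamma_{\alpha\alpha}.
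\end{eqnarray*}

The mirror planes allow us to solve Eq.~(\ref{Momentum}) without leaving the body. Let $H^m$ be the Sobolev space on $\T^3$, which is an algebra. Let $Y$ be the Banach space of functions $F\in H^m$ such that $|F|\leq C\chi$ for some $C$, with norm $\|F\|_{H^m}+\sup_{\chi>0}|F|/\chi$. Multiplication by an element of $H^m$ is bounded on $Y$. If $F\in Y$ is odd in $x^i$, we regard its restriction to $B$ as a function on $\R^3$ and define
\beq
\label{Idef}
I_iF=\int_{-\infty}^{x^i}F\,dx^i ,\qquad \partial_iI_iF=F .
\eeq
This function is even in $x^i$ and supported in $B$, so it extends periodically. For $x^i\leq0$ the profile $\chi$ is non-decreasing along the path of integration. Hence $|I_iF|\leq r_0\,\chi\sup|F/\chi|$ there, and everywhere by evenness. Since $I_i$ is also bounded in $H^m$, it maps such functions boundedly into $Y$. The force terms in Eq.~(\ref{Momentum}) are odd in $x^i$, so that $I_i$ applies to them.

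\subsection{Field equations and first orders}
Let $V_\mu=\gamma_{\mu\nu}\gamma^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$, and let a semicolon denote the covariant derivative of $g$. We first solve the reduced equations
\beq
\label{Reduced}
\Red_{\mu\nu}\equiv R_{\mu\nu}[g]-V_{(\mu;\nu)}-8\pi\left(T_{\mu\nu}-\frac12Tg_{\mu\nu}\right)=0,
\eeq
and prove in Sect.~\ref{secgauge} that $V=0$. The Ricci tensor of $\gamma$ has the standard form $-\frac12\gamma^{\alpha\beta}\partial_\alpha\partial_\beta\gamma_{\mu\nu}+\partial_{(\mu}V_{\nu)}-\Gamma^\alpha_{\mu\nu}V_\alpha+Q_{\mu\nu}$, where $Q$ is quadratic in $\partial\gamma$ with coefficients analytic in $\gamma$. The conformal transformation law, with $a'/a=2/\eta$, then gives
\begin{eqnarray}
\label{ReducedExplicit}
\Red_{\mu\nu}&=&-\frac12\gamma^{\alpha\beta}\partial_\alpha\partial_\beta\gamma_{\mu\nu}+Q_{\mu\nu}+\frac4\eta\left(\Gamma^0_{\mu\nu}+\delta^0_{(\mu}V_{\nu)}\right)\nonumber\\
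&&+\frac{6}{\eta^2}\left(2\delta^0_\mu\delta^0_\nu-\gamma^{00}\gamma_{\mu\nu}\right)-\frac{12}{\eta^2\sqrt{-\gamma}}\left(\tau_{\mu\nu}-\frac12\tau^\alpha{}_\alpha\gamma_{\mu\nu}\right).
\end{eqnarray}
The mass $M$ has dropped out. At zeroth order we take $h=0$, $\varrho=\chi$ and $p_j=0$.

\subsubsection{Orders $M/L$ and $(M/L)^{3/2}$}
At order $\eta^{-2}$, Eq.~(\ref{ReducedExplicit}) reduces to $\Delta h_{\mu\nu}=-8\pi\eps(\chi-1)\delta_{\mu\nu}$, where $\delta_{\mu\nu}$ is the $4\times4$ unit matrix. Its solution is $\eps(2f\delta_{\mu\nu}+c_{\mu\nu})$, with $c_{\mu\nu}$ constant and diagonal. For this solution $V_j=0$ and $\Gamma^0_{0j}=\Gamma^j_{00}=-\eps\partial_jf$ at order $\eps$. At order $\eta^{-3}$, only the components $0j$ are non-trivial, and they give $\Delta h_{0j}=-(8\eps/\eta)\partial_jf$. At their leading orders, Eqs.~(\ref{Momentum}) and (\ref{Energy}) read $\partial_jp_j=\eps\chi\partial_jf$ and $\varrho'=-(2/\eta)\sum_jp_j$. We are led to the truncated fields
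\begin{eqnarray}
\label{hstar}
\fl h^*_{00}=\eps(2f+c_{00}),\qquad h^*_{ij}=\eps(2f\delta_{ij}+c_{ij}),\qquad h^*_{0j}=-\frac{8\eps}{\eta}\partial_j\Delta^{-1}f,\\
\label{pstar}
\fl p^*_j=\eps\Pi_j,\qquad \varrho^*=\chi+\eps\sum_j\Pi_j,\qquad \Pi_j\equiv I_j(\chi\partial_jf)\in Y .
\end{eqnarray}

\subsubsection{Order $(M/L)^2$: the zero modes}
The Laplacian does not act on zero modes, which obey ordinary differential equations instead. Take $h=\mathrm{diag}(u,v_1,v_2,v_3)$ depending only on $\eta$, with $\varrho=\chi$ and $p_j=0$, and put $v=\sum_jv_j$. To first order, $\Gamma^0_{00}=-u'/2$, $\Gamma^0_{jj}=v_j'/2$ and $V_0=-(u+v)'/2$. The part of $\av{\Red}$ linear in $h$ is therefore
\begin{eqnarray}
\label{Lzero}
(\Lz h)_{00}=\frac{u''}{2}-\frac{4u'+2v'}{\eta}+\frac{6u+3v}{\eta^2},\nonumber\\
(\Lz h)_{jj}=\frac{v_j''}{2}+\frac{2v_j'}{\eta}+\frac{6u+3v}{\eta^2}.
\end{eqnarray}
On $h\propto\eta^{-\lambda}$, the operator $2\eta^2\Lz$ multiplies the traceless part of $v_j$ by $\lambda(\lambda-3)$. It acts on $(u,v)$ by a matrix with determinant
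\beq
\label{Roots}
\left|\begin{array}{cc}\lambda^2+9\lambda+12&4\lambda+6\\36&\lambda^2-3\lambda+18\end{array}\right|=\lambda(\lambda+3)(\lambda^2+3\lambda-6).
\eeq
The roots are $0$, $\pm3$ and $(-3\pm\sqrt{33})/2$. What matters is that none equals $2$ and none exceeds $3$.\\
\\
For the truncated fields, the term of order $\eta^{-4}$ in $\av{\Red}$ is $\Lz(\eps c)$ plus terms independent of $c$. (The constant $c$ also multiplies $\partial_i\partial_jf$, which has no zero mode.) Since $2$ is not a root, exactly one $c$ cancels this term. We fix $c$ in this way, and compute it in Sect.~\ref{sec4}. By symmetry $\av{\Red}$ and Eq.~(\ref{Momentum}) are even in $1/\eta$, and Eq.~(\ref{Energy}) is odd. The truncated fields thus leave the residuals
\beq
\label{Residuals}
\fl \Red=\Or(\eta^{-4}),\quad\av{\Red}=\Or(\eta^{-6}),\quad\mbox{Eq.~(\ref{Energy})}=\Or(\eta^{-5}),\quad\mbox{Eq.~(\ref{Momentum})}=\Or(\eta^{-4}).
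\eeq
Each is a convergent power series in $1/\eta$, with values in $H^m$ for the first two and in $Y$ for the last two.

\section{Summation of all orders}
\label{sec3}
\subsection{An algebra of Borel sums}
Let $k_*$ be the length of the shortest non-zero wave vector on $\T^3$. Let $\Sigma\subset\mathbb{C}$ be the union of the disc $|s|<k_*/2$ and the sector $|\arg s|<\pi/8$. It is star-shaped with respect to the origin, and
\beq
\label{Elliptic}
|s^2+|\kk|^2|\geq\frac12\left(|s|^2+|\kk|^2\right)\qquad\mbox{for }s\in\Sigma,\ |\kk|\geq k_* .
\eeq
Given a complex Banach space $X$ and $\eta_0\geq1$, we denote by $\Alg(X)$ the space of functions
\beq
\label{Laplace}
F(\eta)=F_0+\int_0^\infty e^{-s\eta}\hat F(s)\,ds,\qquad\eta>\eta_0,
\eeq
with $F_0\in X$ and $\hat F:\Sigma\to X$ holomorphic, for which the norm
\beq
\|F\|=\|F_0\|_X+\sup_\omega\int_{re^{i\omega}\in\Sigma}e^{-\eta_0r}\|\hat F(re^{i\omega})\|_X\,dr
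\eeq
is finite. The norm controls local area integrals of $\|\hat F\|_X$, hence locally uniform convergence, so $\Alg(X)$ is complete. We need four properties. In all of them the constants are independent of $\eta_0$.\\
\\
{\it (P1) Products.} A product of Laplace integrals corresponds to the convolution $\int_0^s\hat F_1(s')\hat F_2(s-s')ds'$. By Young's inequality along each ray, bounded bilinear maps of Banach spaces extend to the spaces $\Alg(X)$ with the same norm. So do bounded linear maps. In particular $\Alg(H^m)$ is a Banach algebra acting on $\Alg(Y)$, and convergent power series can be applied to its small elements. Moreover $\|\eta^{-1}\|=1/\eta_0$.\\
\\
{\it (P2) Asymptotics.} We have $\|F(\eta)\|_X\leq\|F\|$ for $\eta>\eta_0$. Splitting the integral at a small $s$ and expanding $\hat F$ gives the asymptotic series $F\sim F_0+\sum_{n\geq1}\hat F^{(n-1)}(0)\,\eta^{-n}$, which can be differentiated term by term. By definition, $F$ is the Borel sum of this series. Since $\Sigma$ is connected, $F$ vanishes if its series does.\\
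\\
{\it (P3) Non-zero modes.} If $F\in\Alg(H^m)$ and $\av{F}=0$, the equation $(\partial_\eta^2-\Delta)W=F$ is solved mode by mode by
$$
\hat W_\kk(s)=\frac{\hat F_\kk(s)}{s^2+|\kk|^2},\qquad W_{0,\kk}=\frac{F_{0,\kk}}{|\kk|^2}.
$$
As $\partial_\eta$ multiplies $\hat W$ by $-s$, Eq.~(\ref{Elliptic}) bounds $W$ \emph{and all its first and second spacetime derivatives} in $\Alg(H^m)$ by $C\|F\|$.\\
\\
{\it (P4) Euler equations.} Let $\vartheta=\eta\partial_\eta$, and let $\mathsf{B}$ be a constant matrix whose eigenvalues have positive real parts. The equation $(\vartheta-\mathsf{B})W=F$ is solved by
$$
W(\eta)=-\int_1^\infty b^{-\mathsf{B}}F(b\eta)\,\frac{db}{b}.
$$
For $b\geq1$, the function $F(b\eta)$ corresponds to $\hat F(s/b)/b$ and has norm at most $\|F\|$. Hence $W$ and $\vartheta W$ are bounded by $C\|F\|$. We apply this to the equation $\eta^6\Lz(\eta^{-4}W)=F$, written as a first order system for $(W,\vartheta W)$. The eigenvalues of $\mathsf{B}$ are then $4-\lambda\geq1$, where $\lambda$ runs over the roots found above. This equation therefore has a solution with $W$, $\vartheta W$ and $\vartheta^2W$ bounded by $C\|F\|$.

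\subsection{The equations for the remainder}
We look for an exact solution of Eqs.~(\ref{Energy}), (\ref{Momentum}) and (\ref{Reduced}) in the form
\beq
\label{Remainder}
\fl h=h^*+\eta^{-4}(\tilde W+\bar W),\qquad p_j=p_j^*+\eta^{-4}P_j,\qquad\varrho=\varrho^*+\eta^{-4}Z ,
\eeq
where $\av{\tilde W}=0$ and $\bar W$ depends only on $\eta$. The unknown is $U=(\tilde W,P,Z,\bar W)$. Its norm is the sum of the $\Alg(H^m)$ norms of $\tilde W$ and its spacetime derivatives up to second order, the $\Alg(Y)$ norms of $P_j$ and $Z$, and the $\Alg(\mathbb{C})$ norms of $\bar W$, $\vartheta\bar W$ and $\vartheta^2\bar W$. We restrict $U$ to be symmetric, and real for real $\eta$. These are closed conditions, preserved by $I_i$, (P3) and (P4).\\
\\
Call an expression in $U$ \emph{small} if, on each ball $\|U\|\leq K$, its norm and its Lipschitz constant are at most $C_K/\eta_0$ for large $\eta_0$. The equations are analytic in $h$ and polynomial in $1/\eta$, $\varrho$, $p_j$ and the derivatives of $h$, and $\|h\|=\Or(\eta_0^{-2})$. By (P1) we may expand them around the truncated fields, and any term carrying a spare factor $1/\eta$ is small. With $w=h-h^*$, Eq.~(\ref{ReducedExplicit}) becomes
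\beq
\label{Structure}
\fl \Red=\Red^*+\left[\frac12(\partial_\eta^2-\Delta)+\frac{\mathsf{L}_1}{\eta}\right]w+\frac{1}{\eta^2}\,\mathsf{L}_2(w,p-p^*,\varrho-\varrho^*)+\eta^{-6}\times\mbox{small}.
\eeq
Here $\Red^*$ is the residual and $\mathsf{L}_1$ is a first order operator with constant coefficients. The operator $\mathsf{L}_2$ is linear, with smooth coefficients that depend only on $\x$. It contains at most two derivatives of $w$ and none of the matter variables. We claim that the full system takes the form
\begin{eqnarray}
\label{Sys1}
(\partial_\eta^2-\Delta)\tilde W=S_1+\mbox{small},\\
\label{Sys2}
P_i=S_{2,i}-I_i\left[\chi\left(\tilde W_{0i}'-\frac12\partial_i\tilde W_{00}\right)\right]+\mbox{small},\\
\label{Sys3}
(\vartheta-4)Z=S_3-2\sum_jP_j+\mbox{small},\\
\label{Sys4}
\eta^6\Lz(\eta^{-4}\bar W)=S_4+\mathsf{J}(\tilde W,P,Z)+\mbox{small},
\end{eqnarray}
where the $S_n$ do not depend on $U$ and $\mathsf{J}$ is linear, all with bounds independent of $\eta_0$.\\
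\\
The $S_n$ come from the residuals, and their bounds follow from Eq.~(\ref{Residuals}). Eq.~(\ref{Sys1}) is the non-zero-mode part of $2\eta^4\Red=0$, and can be read off Eq.~(\ref{Structure}). Eq.~(\ref{Sys2}) is Eq.~(\ref{Momentum}) multiplied by $\eta^4$ and integrated with $I_i$. Indeed $C^i_\alpha$ and $p_j$ are of order $\eta^{-2}$, so the only term in $U$ without a spare factor $1/\eta$ is $\chi(w_{0i}'-\frac12\partial_iw_{00})$, coming from $\Gamma^i_{00}$. The zero mode $\bar W$ does not contribute to it. Eq.~(\ref{Sys3}) is Eq.~(\ref{Energy}) multiplied by $\eta^5$. Here $A=\Or(\eta^{-5})$ and $A_j=2/\eta+\Or(\eta^{-3})$ for the truncated fields, and $w$ changes them by $\Or(\eta^{-6})$ and $\Or(\eta^{-4})$ respectively. The first of these estimates is the reason for using $\varrho$ in place of $e$.\\
\\
Eq.~(\ref{Sys4}) is $\eta^6\av{\Red}=0$. The operator in square brackets in Eq.~(\ref{Structure}) commutes with averaging, so it sees only $\bar W$. The terms of $\mathsf{L}_2$ acting on $\tilde W$, $P$ and $Z$ give $\mathsf{J}$, up to small terms. Among those acting on $\bar W$, the ones that do not involve $h^*$ complete the operator $\Lz$. The others are of two kinds. Either $\bar W$ multiplies $\partial_i\partial_jf$, and the average vanishes, or $\eta^{-4}\bar W$ is differentiated in time, and the term is small. This proves the claim.\\
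\\
We now invert the left-hand sides by (P3) and (P4), and obtain
$$
U=U_0+\mathsf{N}U+\mbox{small},
$$
where $U_0$ and the linear map $\mathsf{N}$ are bounded independently of $\eta_0$. In the order $(\tilde W,P,Z,\bar W)$, each component of $\mathsf{N}U$ depends only on the preceding components of $U$. Thus $\mathsf{N}^4=0$, and the system is equivalent to
\beq
\label{Fixed}
U=(1+\mathsf{N}+\mathsf{N}^2+\mathsf{N}^3)(U_0+\mbox{small}).
\eeq
Choose $K$ larger than $1+\|(1-\mathsf{N})^{-1}U_0\|$ for all large $\eta_0$, and then take $\eta_0$ large enough. The right-hand side of Eq.~(\ref{Fixed}) is a contraction of the ball $\|U\|\leq K$, and has a unique fixed point there. Since $H^{m+2}\subset C^m$, this gives a metric of class $C^m$ on $(\eta_0,\infty)\times\T^3$. Expanding Eqs.~(\ref{Sys1})--(\ref{Sys4}) in $1/\eta$ determines the coefficients of its series one after the other, by Poisson equations, the integrals $I_i$ and linear algebra.

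\subsection{The gauge condition}
\label{secgauge}
It remains to show that $V=0$. The stress-energy tensor is conserved, so the Bianchi identity and Eq.~(\ref{Reduced}) imply
\beq
\label{Vwave}
a^2\left(V_{\mu;\nu}{}^{;\nu}+R_\mu{}^\nu V_\nu\right)=0 .
\eeq
For $h=0$, this operator is $\Delta-\partial_\eta^2$, plus first derivatives with coefficients proportional to $1/\eta$, plus a constant matrix divided by $\eta^2$. On a one-form $y(\eta)\,d\eta$, which is closed, it equals $a^2[\partial_\mu(V^\nu{}_{;\nu})+2R_\mu{}^\nu V_\nu]$. With $V^\nu{}_{;\nu}=-(a^2y)'/a^4$ and $a^2R_0{}^0=-6/\eta^2$, its time component is $-y''+8y/\eta^2$. The perturbation $h$ changes the coefficients by $\Or(\eta^{-2})$. At that order, the change in the coefficient of the undifferentiated $V$ is a combination of the $\partial_i\partial_jf$.\\
\\
Now $V\in\Alg(H^m)$. Suppose that its series has a first non-zero term $V^{(n)}(\x)\eta^{-n}$. At order $\eta^{-n}$, Eq.~(\ref{Vwave}) gives $\Delta V^{(n)}=0$. Hence $V^{(n)}$ is constant, and by symmetry it equals $y_n\,d\eta$. Next, average the time component of Eq.~(\ref{Vwave}) at order $\eta^{-n-2}$. The coefficients $V^{(n+1)}$ and $V^{(n+2)}$ appear only under spatial derivatives, and drop out, as does the term $y_n\partial_i\partial_jf$. What remains is
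$$
\left[8-n(n+1)\right]y_n=0 .
$$
No integer satisfies $n(n+1)=8$, so $y_n=0$, a contradiction. The series of $V$ therefore vanishes, and $V=0$ by (P2). The metric solves Einstein's equations exactly. It is Ricci-flat outside the bodies, because $\varrho$ and $p_j$ take values in $Y$, and it is the Borel sum of its series. This proves statement (iii) and the first part of statement (i).

\subsection{Energy conditions and completeness}
The definition of $Y$ gives $e=\chi[1+\Or(\eta^{-2})]$ and $|p_j|\leq C\eta^{-2}\chi$, uniformly up to the surface of each body. In an orthonormal frame adapted to the slices, $T$ is thus a non-negative multiple of $\mathrm{diag}(1,0,0,0)+\Or(\eta^{-2})$. The dominant and strong energy conditions hold strictly for dust, so they hold for $T$ after increasing $\eta_0$ if necessary.\\
\\
Consider a future-directed causal geodesic with affine parameter $\zeta$, and put $\pi_j=g_{j\nu}dx^\nu/d\zeta$. The mass-shell condition gives $a^2d\eta/d\zeta\leq C(|\pi|+a)$. Since $\partial_j\gamma=\Or(\eta^{-2})$, the geodesic equation gives $|d\pi/d\eta|\leq C\eta^{-2}(|\pi|+a)$. Gronwall's inequality yields $|\pi|\leq C\eta$. The slices are compact, so the geodesic reaches $\eta=\infty$, and $d\zeta/d\eta\geq a/C$ shows that its affine length is infinite. Statements (i) and (ii) are proved.

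\section{Beyond the fluid approximation}
\label{sec4}
By (P2), the exact solution differs from Eqs.~(\ref{hstar}) and (\ref{pstar}) by $\Or(\eta^{-4})$, in a way that can be differentiated in time. The error terms in this section are therefore true bounds as $\eta\to\infty$.

\subsection{The expansion rate}
On a slice of constant $\eta$, let $q_{ij}=a^2\gamma_{ij}$ be the metric, $N$ the lapse and $\beta^j=\Or(\eta^{-3})$ the shift. Let $\theta$ and $\sigma^i{}_j$ be the expansion and shear of the unit normal. As is usual for backreaction \cite{Buchert}, we measure size by volume. With $\av{\cdot}_q$ the volume average, we define
\beq
L^3=\int\sqrt q\,d^3x,\qquad dt=\av{N}_q\,d\eta,\qquad H=\frac1L\frac{dL}{dt}=\frac{\av{N\theta}_q}{3\av{N}_q}.
\eeq
We have $N=a[1+\Or(\eps)]$, $\theta=(6/a\eta)[1+\Or(\eps)]$ and $\sigma^i{}_j=\Or(\eps\theta)$. Variances and $\sigma^2$ are thus of relative order $\eps^2$. Integrating the Hamiltonian constraint $\frac23\theta^2-\sigma^2+R[q]=16\pi N^2T^{00}$, where $\sigma^2=\sum\sigma^i{}_j\sigma^j{}_i$, we find
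\beq
\label{Hamiltonian}
\frac{3}{8\pi}H^2L^3=\int\left(N^2T^{00}-\frac{R[q]}{16\pi}\right)\sqrt q\,d^3x+\Or(M\eps^2).
\eeq
By Eq.~(\ref{Tdef}), $N^2T^{00}\sqrt q=M\varrho\,[1+\Or(\eps^3)]$. In the curvature integral, the terms linear in $h$ are divergences. The quadratic terms involve, to the accuracy needed, only $h^*$, and $c$ enters them only multiplied by a divergence. We may therefore use the metric $a^2\psi^4\delta_{ij}$ with $\psi=1+\eps f/2$, for which
$$
\int R[q]\sqrt q\,d^3x=8a\av{|\nabla\psi|^2}=2a\eps^2\av{|\nabla f|^2}=8\pi M\eps\av{\chi f},
$$
at the cost of an error $\Or(M\eps^2)$. An integration by parts gives $\av{\Pi_j}=-\int_B\chi\,x^j\partial_jf\,d^3x$. The right-hand side of Eq.~(\ref{Hamiltonian}) is then $M[1+\kappa\eps+\Or(\eps^2)]$, with
\begin{eqnarray*}
\kappa&=&\sum_j\av{\Pi_j}-\frac12\av{\chi f}\\
&=&-\frac12\int_B\!\int_B\chi(\x)\chi(\x')\left(\mathcal{G}+\z\cdot\nabla\mathcal{G}\right)(\z)\,d^3x\,d^3x',\qquad\z=\x-\x' .
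\end{eqnarray*}
We insert Eq.~(\ref{Green}), which is allowed since $|\z|\leq2r_0<d$. The term $1/|\z|$ is annihilated by $1+\z\cdot\nabla$: the self-energy of a body cancels against its internal energy, by the virial theorem. The harmonic term averages to zero, since the distribution of $\z$ is spherical. Finally, $|\z|^2$ has mean $2\bar r^2$. Using $L=a[1+\Or(\eps)]$, we obtain
\beq
\label{Friedmann}
H^2=\frac{8\pi M}{3L^3}\left[1+\kappa\frac ML+\Or\left(\frac{M^2}{L^2}\right)\right],\qquad\kappa=E-2\pi\bar r^2 .
\eeq
The leading term is the dust law of \cite{BL}, which now holds for the whole future. The coefficient $\kappa$ has a finite limit for point-like bodies, although their self-energy diverges. The tabulated lattice energies \cite{CHM} give $E=1.4186$, $1.4442$ and $1.4441$ for the simple, body-centred and face-centred cubic lattices. A non-increasing profile has $\bar r^2\leq3r_0^2/5$. For the simple cubic lattice $r_0<1/2$, so that $\kappa>0.47$ whatever the profile, and the backreaction never vanishes.

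\subsection{The shear}
Strain the lattice by $x^j\to e^{\xi_j}x^j$, with $\sum_j\xi_j=0$. We define the numbers $E_j$, with $\sum_jE_j=0$, by $E\to E+\sum_jE_j\xi_j+\Or(\xi^2)$. The traceless (TF) part of the evolution equation of the slices is
\beq
\label{ADM}
(\partial_\eta-\mathrm{Lie}_\beta)\left(\sqrt q\,\sigma^i{}_j\right)=\sqrt q\left[D^iD_jN-NR^i{}_j[q]+8\pi NS^i{}_j\right]^{\mathrm{TF}},
\eeq
where $D$ is the connection of $q$ and $S$ is the spatial stress. We integrate the component $jj$ over $\T^3$. The Lie derivative gives a divergence, plus terms of relative order $\eps$. As before, the geometric terms can be evaluated on $N=ae^{-\eps f}$, $q_{ij}=a^2e^{2\eps f}\delta_{ij}$, for which they equal $2M^2[\partial_if\partial_jf]^{\mathrm{TF}}$. At leading order $\sqrt q\,NS^j{}_j=M^2\Pi_j$, and
\beq
\label{ShearInt}
\int\sqrt q\,\sigma^j{}_j\,d^3x=\frac12a^2\eps'c_{jj}^{\mathrm{TF}}=-\frac{2\pi}{3}M^2\eta\,c_{jj}^{\mathrm{TF}} .
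\eeq
Eq.~(\ref{ADM}) therefore gives
\beq
\label{cTF}
c_{jj}^{\mathrm{TF}}=-\frac{3}{2\pi}\left[2\av{(\partial_jf)^2}+8\pi\av{\Pi_j}\right]^{\mathrm{TF}} .
\eeq
To evaluate this, let $\hat\chi(\kk)$ be the Fourier transform on $\R^3$ of a single profile, which is real. The modes of $f$ are $4\pi\hat\chi/|\kk|^2$, so that
$$
2\av{(\partial_jf)^2}+8\pi\av{\Pi_j}=32\pi^2\sum_{\kk\neq0}\left(\frac{k_j^2\hat\chi^2}{|\kk|^4}-\frac{k_j\hat\chi}{|\kk|^2}\frac{\partial\hat\chi}{\partial k_j}\right).
$$
Under the strain, $k_j\to e^{-\xi_j}k_j$. The right-hand side is thus $4\pi$ times the derivative with respect to $\xi_j$ of $4\pi\sum_{\kk\neq0}\hat\chi^2/|\kk|^2$, with the profile held fixed. At unit volume this last sum is $\av{\chi f}$. By Eq.~(\ref{Green}), it equals $-2E$ plus terms independent of the shape of the lattice. Hence $c_{jj}^{\mathrm{TF}}=12E_j$, and Eq.~(\ref{ShearInt}) with $H\simeq2/a\eta$ gives
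\beq
\label{Shear}
\av{\sigma^j{}_j}_q=-6H\left[E_j\frac ML+\Or\left(\frac{M^2}{L^2}\right)\right].
\eeq
The leading shear does not depend on the profile. It vanishes for the three cubic lattices, whose axes are equivalent. A lattice whose shape is not a stationary point of $E$ under these strains expands anisotropically, even though its bodies are spherical at leading order.

\subsection{The metric}
The remaining constants follow at once. Put $\bar c=\sum_jc_{jj}$. At order $\eta^{-3}$, the condition $\av{V_0}=0$ gives $c_{00}=-\bar c$. Up to $\Or(\eps^2)$ we then have $L/a=1+\eps\bar c/6$ and $\av{N}_q/a=1+\eps\bar c/2$, so that $3H^2L^3/8\pi M=1-5\eps\bar c/6$. Comparison with Eq.~(\ref{Friedmann}) gives $\bar c=-6\kappa/5$. The exact solution is therefore
\begin{eqnarray}
\label{Metric}
\fl \frac{ds^2}{a^2}=-\left[1-\eps\left(2f+\frac65\kappa\right)\right]d\eta^2-\frac{16\eps}{\eta}\sum_j\partial_j\Delta^{-1}f\,d\eta\,dx^j\nonumber\\
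+\sum_j\left[1+\eps\left(2f-\frac25\kappa+12E_j\right)\right](dx^j)^2+\Or(\eps^2),
\end{eqnarray}
uniformly in space. This completes the proof of statement (iv).\\
\\
The coefficient of the correction in Eq.~(\ref{Friedmann}) depends on how size and time are measured, and Eq.~(\ref{Metric}) allows other choices to be worked out. For instance, in the simple cubic lattice, let $\ell$ be the proper length of a cell edge and $t_c$ the proper time at a corner. Let $f_e$ be the mean of $f$ along the edge, and $f_c$ its value at the corner. To first order, $\ell=L+Mf_e$ and $dt_c=(1-\eps f_c)dt$. Eq.~(\ref{Friedmann}) then holds for $\ell(t_c)$ with $\kappa$ replaced by $\kappa+f_e+2f_c$. Outside the bodies $f=\mathcal{G}+2\pi\bar r^2/3$, so the size of the bodies cancels, as it should for a measurement made in the vacuum region. The classical lattice sums $\mathcal{G}_e=-\ln2$ and $\mathcal{G}_c=-0.8019$ \cite{Borwein} give
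$$
\kappa+f_e+2f_c=E-\ln2+2\mathcal{G}_c\simeq-0.878 .
$$
Even the sign of the correction thus depends on the measure. The negative term of \cite{SC1,SC2} refers to yet another scale factor, and we have not carried out the conversion.

\section{Conclusions}
\label{sec5}
We have shown that the perturbative description of a lattice Universe can be continued to all orders and summed. The sum is an exact spacetime, empty between the bodies and complete to the future. It expands like dust up to a relative correction of order $M/L$, which decays with time and so cannot build up. The leading corrections to the expansion rate and to isotropy are both controlled by the Madelung constant of the lattice.\\
\\
The construction has limits. The bodies grow with the lattice, and their anisotropic stresses are determined by the conservation laws. These stresses dilute at leading order like the pressure of a gas of adiabatic index $4/3$, but we have not derived them from a model of matter. Black holes and bodies of fixed physical size are not covered. The threshold $\eps_*$ depends on the profile, and we have not estimated it. We also make no claim about stability under perturbations that break the symmetries.\\
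\\
Two questions seem within reach of the same method. The first concerns lattices without three mirror planes, in which the bodies may feel a torque and should be allowed to spin. The second is whether the series converges. The factor $(s^2+|\kk|^2)^{-1}$ in (P3) is singular at $s=\pm i|\kk|$, which correspond to the frequencies of free gravitational waves. This suggests that it diverges, and that the emission of waves by the lattice is exponentially small in $\sqrt{L/M}$. We have not proved either statement.

\end{document}
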